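\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\cd}{\textsc{Cluster Deletion}}
\newcommand{\cp}{\textsc{Clique Partition}}
\newcommand{\greedy}{\textsc{Greedy}}
\newcommand{\opt}{\mathsf{OPT}}
\newcommand{\lp}{\mathsf{LP}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fr}{\mathrm{F}}

\title{The approximation threshold for clique partitioning\\ in graphs with bounded clique number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \cp{} problem, the vertices of a graph must be split into cliques that together contain as many edges as possible. In \cd{}, the number of remaining edges is minimized instead. For graphs with clique number at most $c$, Galesi, Huynh, Patey and Ranjbar approximated \cp{} within a factor of $2-\Theta(1/c^2)$. We prove that the best ratio achievable in randomized polynomial time is $2-\Theta(\sqrt{(\log c)/c})$, unless $\mathsf{NP}\subseteq\mathsf{BPP}$. Unconditionally, this is also the integrality gap of the natural linear program. We give a deterministic $(2-1/c)$-approximation algorithm as well.

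For \cd{} on graphs with bounded clique number, we improve the best known ratio from $1.92$ to $1.373$. The same ratio holds on perfect graphs, and hence on permutation graphs.
\end{abstract}

\section{Introduction}

A basic way to cluster a similarity graph is to insist that any two objects in a cluster be similar, and to keep as many similar pairs together as possible. This leads to two problems, which have the same optimal solutions but behave differently under approximation.

\medskip
\noindent\fbox{\parbox{0.97\linewidth}{\cp:\\
\emph{Input:} A graph $G$.\\
\emph{Output:} A partition $\X$ of $V(G)$ into cliques for which the set $E(\X)$ of edges inside the parts is as large as possible.}}

\medskip
\noindent\fbox{\parbox{0.97\linewidth}{\cd:\\
\emph{Input:} A graph $G$.\\
\emph{Output:} A partition $\X$ of $V(G)$ into cliques for which $E(G)\setminus E(\X)$ is as small as possible.}}

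\medskip
\noindent\textbf{Previous work.}
The algorithm \greedy{} repeatedly removes a maximum clique. Dessmark et al.~\cite{DJLLP} showed that it has ratio $2$ for both problems. For \cp{} on graphs with clique number at most $c$, Chataigner et al.~\cite{CMWY} obtained the ratios $3/2$, $3/2+\varepsilon$ and $25/14+\varepsilon$ for $c=3,4,5$. For larger $c$, the best ratio we know of is
\[
\frac{2\binom c2}{\binom c2+1}=2-\frac{4}{c^2-c+2},
\]
due to Galesi, Huynh, Patey and Ranjbar~\cite{GHPR}, who finish \greedy{} with a maximum matching. They showed that this analysis of their algorithm is tight, and that both problems are NP-complete on permutation graphs. Cardinal and Dumeunier~\cite{CD} proved that the factor $2$ cannot be improved, unless $\mathsf{P}=\mathsf{NP}$, when the cliques are replaced by an arbitrary set system.

On general graphs, \cd{} has a $2$-approximation algorithm~\cite{VGW}, and this is optimal under the Unique Games Conjecture~\cite{Adr,AKV,CX}. For bounded clique number, Cao and Xu~\cite{CX} obtained the ratio $1.92$ from a rounding scheme of Kalavas et al.~\cite{KKV}.

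\medskip
\noindent\textbf{Our contributions.}
All our algorithms round the following linear program, studied in~\cite{GHPR}, in which $K$ ranges over the nonempty cliques of $G$:
\begin{equation}\tag{LP}\label{lp}
\max\Bigl\{\sum_K\binom{|K|}{2}x_K \;:\; x\ge 0,\ \sum_{K\ni v}x_K=1\text{ for all }v\in V(G)\Bigr\}.
\end{equation}
Its value $\lp$ is at least the optimal value $\opt$ of \cp{}. Throughout the paper,
\[
\eta:=\sqrt{\frac{\log c}{c}}.
\]
Our two main theorems show that $\eta$ is the correct order of the improvement over $2$.

\begin{thm}\label{thm:main}
There is an absolute constant $C_1>0$ such that, for every fixed $c\ge2$, a randomized polynomial-time algorithm finds in every graph with clique number at most $c$ a clique partition $\X$ with
\[
\opt\le\lp\le(2-C_1\eta)\,\E|E(\X)|.
\]
\end{thm}

\begin{thm}\label{thm:hard}
There is an absolute constant $C_2$ such that the following holds for all sufficiently large $c$. Unless $\mathsf{NP}\subseteq\mathsf{BPP}$, there is no randomized polynomial-time $(2-C_2\eta)$-approximation algorithm for \cp{} on graphs with clique number at most $c$. Unconditionally, some such graph has $\lp\ge(2-C_2\eta)\opt>0$.
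\end{thm}

We do not determine the constant in front of $\eta$, and our $C_1$ is very small. We therefore also prove an explicit bound, which improves the ratios above for every $c\ge6$. Call a hereditary graph class \emph{tractable} if a maximum weight clique can be found in its graphs in polynomial time. Classes with bounded clique number are tractable, and so are the perfect graphs~\cite{GLS}.

\begin{thm}\label{thm:explicit}
On every tractable class, a deterministic polynomial-time algorithm finds a clique partition $\X$ with $\lp\le(2-1/\omega(G))\,|E(\X)|$.
\end{thm}

On a tractable class with unbounded clique number, the algorithm of Theorem~\ref{thm:main} runs in quasipolynomial time. Finally, for \cd{} we obtain a ratio that does not depend on the clique number.

\begin{thm}\label{thm:cd}
On every tractable class, \cd{} has a deterministic polynomial-time approximation algorithm with ratio $(\sqrt{33}-3)/2<1.373$.
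\end{thm}

No analysis relative to \eqref{lp} can give a ratio below $4/3$ (Remark~\ref{rem:gap}). We leave open whether $4/3$ can be reached.

\section{Preliminaries}

We write $V=V(G)$ and $n=|V|$, and $\omega(G)$ is the clique number. For $X\subseteq V$, the sets $E(X)$ and $\delta(X)$ consist of the edges with two ends and with exactly one end in $X$. Following~\cite{GHPR}, the \emph{score} of a clique partition $\X$ is $\sum_{X\in\X}|X|^2=2|E(\X)|+n$. Logarithms are natural. Unless stated otherwise, asymptotic notation refers to $c\to\infty$ and is uniform in $G$, and $\tO$ hides powers of $\log c$. The Frobenius norm is denoted by $\|\cdot\|_\fr$.

For a feasible solution $x$ of \eqref{lp}, put $y_{uv}:=\sum_{K\ni u,v}x_K$. Thus $y_{vv}=1$, and the value of $x$ is $\sum_e y_e$, where $e$ ranges over $E(G)$. A \emph{random clique through $v$} equals $K\ni v$ with probability $x_K$. For $R\subseteq V$, replacing each $K$ by $K\cap R$ gives a feasible solution for $G[R]$ with the same values $y_{uv}$. We call it the \emph{restriction} of $x$.

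We call $x$ \emph{sparse} if it has at most $n$ nonzero entries. Every basic solution is sparse.

\begin{lem}
On a tractable class, a sparse optimal solution of \eqref{lp} can be found in polynomial time.
\end{lem}

\begin{proof}
The dual constraints are $\sum_{v\in K}\pi_v\ge\binom{|K|}2$. Since $\binom k2=\max_{0\le j\le n}\bigl(jk-\binom{j+1}2\bigr)$, they can be separated by finding, for each $j$, a heaviest nonempty clique for the weights $j-\pi_v$. The ellipsoid method now gives a basic optimal primal solution~\cite{GLS}.
\end{proof}

We use two standard tools from probability. Let $p$ be a polynomial of degree at most $d$ in independent uniform signs, and write $\|p\|_q=(\E|p|^q)^{1/q}$ and $\|p\|=\|p\|_2$. The \emph{hypercontractive inequality}~\cite[Chapter 9]{OD} gives
\begin{equation}\label{eq:hyper}
\|p\|_q\le q^{d/2}\|p\|\qquad(q\ge2).
\end{equation}
For a Poisson process $\mathcal P$ with intensity $\lambda$ and a function $f\ge0$, the \emph{Mecke formula}~\cite[Chapter 4]{LaPe} states that
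\[
\E\sum_{\text{distinct }p_1,\dots,p_k\in\mathcal P}f(p_1,\dots,p_k,\mathcal P)=\int\E f\bigl(p_1,\dots,p_k,\mathcal P\cup\{p_1,\dots,p_k\}\bigr)\,d\lambda^k .
\]

\section{A rounding algorithm}

We begin with a known rounding scheme. It goes back to Kleinberg and Tardos~\cite{KT}, and is used for correlation clustering in~\cite{CCLLNV}.

\begin{lem}\label{lem:round}
Given a sparse feasible $x$, one can find in polynomial time a clique partition with at least $\sum_e y_e/(2-y_e)$ edges.
\end{lem}

\begin{proof}
Sample cliques independently, with probabilities proportional to $x_K$, and assign each vertex to the first sampled clique containing it. An edge $e$ is kept exactly when the first clique meeting $e$ contains $e$. This has probability $y_e/(2-y_e)$. The same formula applies to the unassigned vertices at every stage, so the method of conditional expectations makes the procedure deterministic.
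\end{proof}

This beats the factor $2$ unless the values $y_e$ are tiny. Sparsity limits how small they can be, much as in F\"uredi's work on fractional matchings~\cite{Fur}.

\begin{lem}\label{lem:sparse}
Let $x$ be a sparse optimal solution and $\omega(G)\le c$. Then $\sum_e y_e^2\ge\lp/c$. If no vertex has $x_{\{v\}}=1$, then also $n\le8\sum_e y_e^2$.
\end{lem}

\begin{proof}
Let $\mathcal S$ consist of the cliques with $x_K>0$ and $|K|\ge2$, and put $N=\sum_{K\in\mathcal S}x_K|K|$. We may assume $N>0$. The singletons have total weight $n-N$, so at least $n-N$ of them have positive weight. Hence $|\mathcal S|\le N$. With $t_k=\sqrt{1-1/k}$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:sparse}
2\sum_e y_e^2\ge\sum_{K\in\mathcal S}\bigl(x_K|K|t_{|K|}\bigr)^2\ge\frac1N\Bigl(\sum_{K\in\mathcal S}x_K|K|t_{|K|}\Bigr)^2\ge\sum_{K\in\mathcal S}x_K|K|\bigl(2t_ct_{|K|}-t_c^2\bigr).
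\end{equation}
For $2\le k\le c$ we have $(t_c-t_k)^2\le t_c^2-t_k^2=(1-k/c)/k\le(1-k/c)t_k^2$. Therefore $2t_ct_k-t_c^2\ge t_k^2k/c=(k-1)/c$, which proves the first claim.

By optimality, the vertices with $x_{\{v\}}>0$ are pairwise nonadjacent. Under the extra hypothesis each of them lies in a member of $\mathcal S$, so there are at most $|\mathcal S|\le N$ of them. There are at most $N$ other vertices. Finally, the third expression in~\eqref{eq:sparse} is at least $N/2$, so $n\le2N\le8\sum_e y_e^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
We may assume $\lp>0$. By Jensen's inequality with weights $y_e/\lp$ and Lemma~\ref{lem:sparse},
\[
\sum_e\frac{y_e}{2-y_e}\ge\frac{\lp}{2-\sum_e y_e^2/\lp}\ge\frac{\lp}{2-1/\omega(G)}.
\]
Now apply Lemma~\ref{lem:round}.
\end{proof}

\section{Cluster deletion in tractable classes}

For a feasible $x$, put $d_e=1-y_e$, $D_1=\sum_e d_e$ and $D_2=\sum_e d_e^2$. The key fact is that \greedy{} does very well when $x$ is nearly integral. The exchange in the proof is in the spirit of Hajnal's lemma on maximum cliques~\cite{Haj}.

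\begin{lem}\label{lem:greedy}
For every feasible $x$, \greedy{} deletes at most $3D_2$ edges.
\end{lem}

\begin{proof}
Let $X$ be a maximum clique, let $u\in X$, and let $K,K'$ be independent random cliques through $u$. The vertices lying in at least two of $X,K,K'$ form a clique, since any two of them lie together in one of these sets. Hence $|(K\cap K')\setminus X|\le|X\setminus(K\cup K')|$. Taking expectations and summing over $u\in X$ gives
\[
\sum_{e\in\delta(X)}y_e^2\le2\sum_{e\in E(X)}d_e^2 .
\]
Since $1=(d_e+y_e)^2\le3d_e^2+\frac32y_e^2$, it follows that $|\delta(X)|\le3\sum_{e\in\delta(X)\cup E(X)}d_e^2$. Now apply induction to $G-X$ and the restriction of $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cd}]
Let $\alpha=(\sqrt{33}-3)/2$, so that $\alpha(1+\alpha/3)=2$. Given any feasible $x$, we delete at most $\alpha D_1$ edges. This suffices, because $D_1=|E(G)|-\lp\le|E(G)|-\opt$ when $x$ is optimal.

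If $3D_2\le\alpha D_1$, we run \greedy{} and use Lemma~\ref{lem:greedy}. Otherwise,
\[
\sum_Kx_K|\delta(K)|=2D_1<\alpha(D_1+D_2)=\alpha\sum_Kx_K\sum_{e\in\delta(K)\cup E(K)}d_e ,
\]
since the cliques meeting $e$ have total weight $1+d_e$. So some $K$ with $x_K>0$ satisfies $|\delta(K)|\le\alpha\sum_{e\in\delta(K)\cup E(K)}d_e$. We make $K$ a part, and recurse on $G-K$ with the restriction of $x$.
\end{proof}

\begin{rem}\label{rem:gap}
Consider the line graph of $K_m$, which is the gap example of~\cite{CCLLNV}. It has $m^3/2+O(m^2)$ edges, and weight $1/2$ on every star gives $D_1=m^3/4+O(m^2)$. Every clique with more than three vertices lies in a star, and $j$ stars cover $(m-1)+\dots+(m-j)$ vertices. By convexity, $\opt\le m^3/6+O(m^2)$. So the integrality gap for \cd{} is at least $4/3-O(1/m)$.
\end{rem}

\section{Clique partitioning is hard to approximate}

In this section we prove Theorem~\ref{thm:hard}. We start from a set system in the style of Feige~\cite{Fei}, as do Cardinal and Dumeunier~\cite{CD}. Sampling elements to get small sets and no short cycles is also a known idea; see~\cite{Tre,CKL}. We need to track the sampling error, and to ensure that passing to a graph creates no new cliques.

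Let $H$ be a graph and let $p,g$ be positive integers. Choose $u=(e_1,\dots,e_p,i)$ uniformly from $U:=E(H)^p\times[g]$, and obtain $w\in V(H)^p$ by choosing a random end of each $e_j$ independently. A \emph{label} of $u$ consists of a proper $3$-coloring of each $e_j$ separately, so $u$ has $R:=6^p$ labels. A label of $w$ is an element of $\Sigma:=[3]^p$. A label $\alpha$ of $u$ induces a label $\alpha|_w$ of $w$. The \emph{value} of this game is the maximum, over all labelings, of the probability that the label of $u$ induces the label of $w$. It does not depend on $g$.

\begin{thm}[Petrank~\cite{Pet}, Raz~\cite{Raz}]\label{thm:pcp}
There are constants $\varepsilon_0\in(0,1/6]$ and $\zeta<1$ with the following properties. Call $H$ \emph{far} if every $3$-coloring makes at least an $\varepsilon_0$ fraction of its edges monochromatic. It is NP-hard to distinguish $3$-colorable graphs from far graphs. If $H$ is far, then the game has value at most $\zeta^p$.
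\end{thm}

\subsection{The construction}

Choose $p=O(\log c)$ with $\zeta^p\le1/c$, so that $R=c^{O(1)}$. Let $g$ be sufficiently large in terms of $c$. Put $N=|U|$ and $k=\lfloor c/2\rfloor$.

A \emph{random element} is a tuple $(w,(u_\beta)_{\beta\in\Sigma})$. Here $w$ is distributed as above, and the $u_\beta$ are independent samples from the law of $u$ given $w$. Sample $kN$ independent elements. For $u\in U$ and a label $\alpha$ of $u$, let $T_{u,\alpha}$ be the set of elements for which some $\beta$ satisfies $u_\beta=u$ and $\alpha|_w=\beta$. A random element lies in a given set $T_{u,\alpha}$ with probability $1/N$.

Form a bipartite multigraph by joining every element to each of its $u_\beta$. Delete the elements that lie on a cycle of length $2$, $4$ or $6$, and those that lie in a set of size more than $c$. The remaining elements are the vertices of $G$. Two of them are adjacent if they lie in a common set $T_{u,\alpha}$.

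Each $u_\beta$ is uniform on $U$, and its last coordinate is independent of everything else. So a given element lies on a short cycle with probability $O(|\Sigma|^6k^2/g)\le1/c$. It lies in at most $R$ sets, so by Chernoff's bound it lies in an oversized set with probability at most $Re^{-k/3}\le1/c$. By Markov's inequality, with probability at least $0.9$,
\begin{equation}\label{eq:many}
|V(G)|\ge(1-20/c)kN .
\end{equation}

\begin{lem}\label{lem:cliques}
Every clique of $G$ is contained in a set $T_{u,\alpha}$. In particular, $\omega(G)\le c$.
\end{lem}

\begin{proof}
Let $X$ be a clique with $|X|\ge2$. Two adjacent vertices have a unique common neighbor in $U$, as they lie on no $4$-cycle. The three pairs in a triangle have the same common neighbor, as they lie on no $6$-cycle. So one $u\in U$ serves for all pairs in $X$.

Each element of $X$ has $u_\beta=u$ for exactly one $\beta$. It therefore prescribes the color of one end of each edge $e_j$ of $u$, and it lies in $T_{u,\alpha}$ exactly when $\alpha$ obeys this prescription. The prescriptions are pairwise compatible. Hence, in each $e_j$, all colors prescribed for the same end agree, and colors prescribed for opposite ends differ. So one label obeys all of them.
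\end{proof}

\subsection{Far graphs}

\begin{lem}\label{lem:cover}
There is $\varepsilon=O(\eta)$ such that, if $H$ is far, the following holds with probability at least $0.9$. For every positive multiple $t$ of $1/N$, any $tN$ of the sets cover at most $(1-e^{-t}+\varepsilon(1+t))kN$ elements.
\end{lem}

\begin{proof}
We may assume $t\le R$. Fix $tN$ pairs $(u,\alpha)$, and let $\Lambda_u$ be the set of labels paired with $u$. Let $q_{w\beta}$ be the probability, given $w$, that some label in $\Lambda_u$ induces $\beta$. Put $q_w=\max_\beta q_{w\beta}$. Then $\E\sum_\beta q_{w\beta}\le\E|\Lambda_u|=t$.

Label each $w$ by a maximizing $\beta$, and each $u$ with $\Lambda_u\ne\emptyset$ by a random member of $\Lambda_u$. The event $|\Lambda_u|>\sqrt c$ has probability at most $t/\sqrt c$, so this labeling succeeds with probability at least $(\E q_w-t/\sqrt c)/\sqrt c$. Hence $\E q_w\le(1+t)/\sqrt c$.

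Given $w$, a random element is uncovered with probability
\[
\prod_\beta(1-q_{w\beta})\ge\exp\Bigl(-\frac{\sum_\beta q_{w\beta}}{1-q_w}\Bigr)\ge\exp\Bigl(-\sum_\beta q_{w\beta}\Bigr)-q_w .
\]
The last step uses the weighted AM--GM inequality $z\le(1-q)z^{1/(1-q)}+q$, and the final bound is trivial if $q_w=1$. By Jensen's inequality, a random element is covered with probability at most $1-e^{-t}+(1+t)/\sqrt c$.

By Hoeffding's inequality, the covered fraction exceeds this by $C\eta(1+t)$ with probability at most $\exp(-2C^2\eta^2(1+t)^2kN)$. There are at most $(eR/t)^{tN}\le\exp(N(1+t\log R))$ choices of the pairs. Since $\log R=O(\eta^2k)$, a large constant $C$ makes the failure probability at most $e^{-N}$ for each of the $RN$ values of $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Suppose $H$ has a proper $3$-coloring, and let $\alpha(u)$ be the label it gives to $u$. The $N$ sets $T_{u,\alpha(u)}$ cover all elements. So $G$ has a partition into at most $N$ cliques, and its score is at least $|V(G)|^2/N$. Under~\eqref{eq:many} this is $(1-O(1/c))k^2N$.

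Now suppose that $H$ is far and the conclusion of Lemma~\ref{lem:cover} holds. Let $X_1,X_2,\dots$ be the parts of a clique partition in nonincreasing order of size, padded by empty sets, and put $s(t)=|X_{\lceil tN\rceil}|/k$ for $t>0$. Then $s\le3$ and $\int s\le1$. By Lemmas~\ref{lem:cliques} and~\ref{lem:cover},
\[
\int_0^ts\le1-e^{-t}+\varepsilon(1+t)
\]
whenever $tN$ is an integer. By concavity of the right side, this holds for all $t$. Integrating against the nonnegative measure $-ds$ gives
\[
\int s^2\le\int s(t)e^{-t}\,dt+4\varepsilon\le\frac12\int s^2+\frac14+4\varepsilon .
\]
So the score $k^2N\int s^2$ is at most $(\frac12+8\varepsilon)k^2N$. Since $|V(G)|\le kN$, the bounds on $\opt$ in the two cases differ by a factor $2-O(\eta)$. For large $C_2$, repeated runs of a $(2-C_2\eta)$-approximation algorithm would distinguish the cases with bounded error, and Theorem~\ref{thm:pcp} would give $\mathsf{NP}\subseteq\mathsf{BPP}$.

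For the last claim, take the far graph $H=K_4$. Every vertex of $G$ lies in exactly $R$ of the sets. Giving weight $1/R$ to each nonempty $T_{u,\alpha}\cap V(G)$ therefore yields a feasible solution of total weight at most $N$. By Cauchy--Schwarz, $\sum_Kx_K|K|^2\ge|V(G)|^2/N$, which is the same bound as in the $3$-colorable case.
\end{proof}

\section{An improved approximation algorithm}

In this section $\omega(G)\le c$, and $x$ is a sparse optimal solution of \eqref{lp}. Put
\[
S:=\sum_Kx_K|K|^2=2\lp+n,\qquad Y:=\sum_{u,v\in V}y_{uv}^2=n+2\sum_e y_e^2 .
\]

\begin{prop}\label{prop:main}
There is an absolute constant $\gamma_0\in(0,1]$ such that, if $c$ is large and $Y\le\eta S$, one can compute from $x$ in expected time $c^{O(\log c)}n^{O(1)}$ a random clique partition of expected score at least $(\frac12+\gamma_0\eta)S$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:explicit}, we may assume that $c$ is large. Set aside the vertices with $x_{\{v\}}=1$. The solution stays sparse and optimal. If $\sum_e y_e^2\ge\gamma_0\eta\lp/10$, then Lemma~\ref{lem:round} gives at least $(\frac12+\gamma_0\eta/40)\lp$ edges, since $y/(2-y)\ge y/2+y^2/4$. Otherwise, Lemma~\ref{lem:sparse} gives $n\le Y\le\gamma_0\eta\lp$. Proposition~\ref{prop:main} then yields at least $(\frac12+\gamma_0\eta)\lp-n/4\ge(\frac12+\gamma_0\eta/2)\lp$ edges in expectation.
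\end{proof}

From now on, $c$ is large and $Y\le\eta S$. We describe twelve procedures, and the algorithm returns the best of their outputs. Real numbers can be computed to polynomially many bits with negligible loss.

The idea is to run the rounding of Lemma~\ref{lem:round} for a while, and then to favor the cliques that have lost unusually few vertices. Gaining from the fluctuations of a random partial solution is also the theme of Barak et al.~\cite{Bar}. Here the fluctuations have relative size $c^{-1/2}$, and by choosing among $c^{\Omega(1)}$ candidates we gain $\Omega(\sqrt{\log c})$ standard deviations. The difficulty is that favored cliques tend to overlap, which could cancel the gain. We avoid this by making the biases exactly orthogonal.

\subsection{Timed cliques}

Fix a positive integer $r$, which will be at most $33$. A \emph{timed clique} is a pair $(K,t)$ with $x_K>0$ and $0\le t\le\log c$. Its \emph{label} is $\mu=|K|e^{-t}$. It is \emph{early} if $t<r$, and \emph{late} otherwise.

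A finite family $\mathcal F$ of timed cliques defines a clique partition. A vertex that lies in an early member is assigned to the earliest such member. Any other vertex is assigned to a member of largest label among those containing it, or becomes a singleton if there is none. Let $\mu(v)$ be the label of the member receiving $v$, or $0$ if there is none. Since $|X|^2\ge2\mu|X|-\mu^2$, the score is at least
\[
\Phi:=2\sum_v\mu(v)-\sum_{\mathcal F}\mu^2 .
\]
Let $\bar k_v=\sum_{K\ni v}x_K|K|$, so that $\sum_v\bar k_v=S$. In the \emph{baseline}, $\mathcal F$ is a Poisson process with intensity $x_K\,dt$. As $\mu(v)$ is at least the label of the earliest member containing $v$, we have $\E\mu(v)\ge\int_0^{\log c}\bar k_ve^{-2t}dt$. Also $\E\sum_{\mathcal F}\mu^2=\int_0^{\log c}Se^{-2t}dt$. So the baseline satisfies
\begin{equation}\label{eq:base}
\E\Phi\ge(1-c^{-2})S/2 .
\end{equation}

We always generate the early members as follows. Sample \emph{early candidates} from a Poisson process with intensity $2x_K\,dt$ on $[0,r)$. Give each candidate $L$ an independent uniform sign $\xi_L$, and keep it if $\xi_L=-1$. This agrees with the baseline. Let $P(v)$ be the set of early candidates containing $v$, and put $\rho_v=2^{-|P(v)|}$ and $\chi_A=\prod_{L\in A}\xi_L$. The indicator that no early member contains $v$ is
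\[
I_v=\rho_v\sum_{A\subseteq P(v)}\chi_A .
\]
A candidate with time in $[i-1,i)$ has \emph{color} $i$. A \emph{type} is a set $\tau$ of $r$ early candidates, one of each color, and $V_\tau$ is the set of their common vertices. Note that $v$ lies in $V_\tau$ for at most $1/\rho_v$ types.

We will change only the late members. Their contribution to $\Phi$ is
\begin{equation}\label{eq:late}
2\sum_vI_v\int_0^\infty\one[\text{some late member containing $v$ has label}\ge s]\,ds-\sum_{\text{late}}\mu^2 .
\end{equation}
Let $\lambda_v(s)$ be the expected number of late members in the baseline that contain $v$ and have label at least $s$.

Let $k_v$ be the least size of a clique $K\ni v$ with $x_K>0$, and let $\pi$ be an optimal dual solution. The dual constraint of such a $K$ is tight, and comparing it with that of $K\setminus\{v\}$ gives $\pi_v\le k_v-1$. Hence $\sum_vk_v\ge\lp+n\ge S/2$. Put $w_v=k_v$ if $\bar k_v\le4k_v$, and $w_v=0$ otherwise. Then
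\[
S/4\le\sum_vw_v\le S .
\]
For $s\le k_v$, Jensen's inequality gives $\lambda_v(s)\le\sum_{K\ni v}x_K\log(|K|/s)\le\log(\bar k_v/s)$. So for every timed clique $(K,t)$ with $v\in K$ and $t\le r+1$,
\begin{equation}\label{eq:grad}
\int_0^{|K|e^{-t}}e^{-\lambda_v(s)}\,ds=\Omega(k_v^2/\bar k_v)=\Omega(w_v).
\end{equation}

\subsection{Large intersections}

Choose a vertex $v$ with probability proportional to $w_v$. Let $L_1,L_2,\dots$ be independent random cliques through $v$, and put $N_i=|L_1\cap\dots\cap L_i|$. We write $\E^*$ for expectation in this experiment, and $\E^*[Z;\mathcal A]$ for $\E^*[Z\one_{\mathcal A}]$. If these intersections are large, then a mild bias is already enough.

\begin{lem}\label{lem:large}
For every $r\le33$ and $b\ge1$, a randomized polynomial-time procedure has expected score at least $(\frac12+\eta)S$, unless
\begin{equation}\label{eq:small}
\E^*\bigl[N_{r+1}|L_{r+1}|^{-1/2};\,N_r\le b\bigr]\le\sqrt{b/c}\,(\log c)^{r+1}.
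\end{equation}
\end{lem}

\begin{proof}
Given the early candidates, let $g_u=\rho_u\sum_\tau\chi_\tau$, summed over the types with $u\in V_\tau$ and $|V_\tau|\le b$. For all real numbers $h_u$,
\begin{equation}\label{eq:gram}
\Bigl\|\sum_uh_ug_u\Bigr\|^2=\sum_{\tau:|V_\tau|\le b}\Bigl(\sum_{u\in V_\tau}h_u\rho_u\Bigr)^2\le b\sum_uh_u^2 .
\end{equation}
Put $\kappa=(\log c)^{-r}$ and $z_K=\kappa(b|K|)^{-1/2}\sum_{u\in K}g_u$. Then $z_K$ has mean zero and $\|z_K\|\le\kappa$. Let $\bar z_K$ be the point of $[-1,1]$ nearest to $z_K$. By~\eqref{eq:hyper} with $q=\log c$, we have $\|z_K-\bar z_K\|^2\le\E|z_K|^q\le c^{-4}$.

Sample the late members from a Poisson process with intensity $x_K(1+\bar z_K)\,dt$ on $[r,r+1]$, and $x_K\,dt$ afterwards. Let $\ell_K(s)$ be the measure of the times $t\in[r,r+1]$ with $|K|e^{-t}\ge s$, and put $\delta_v(s)=\sum_{K\ni v}x_K\ell_K(s)z_K$. Up to the truncation of $z_K$, this is the change in $\lambda_v(s)$. We apply to~\eqref{eq:late} the inequality
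\[
1-e^{-\lambda-\delta}\ge1-e^{-\lambda}+e^{-\lambda}\delta-\delta^2/2\qquad(\lambda\ge0,\ \lambda+\delta\ge0).
\]
Since $\int\ell_K\le|K|$, undoing the truncation costs $O(c^{-2}S)$. So $\E\Phi$ exceeds its baseline value by at least
\[
2\sum_v\int e^{-\lambda_v(s)}\E[I_v\delta_v(s)]\,ds-\sum_v\int\E[\delta_v(s)^2]\,ds-O(c^{-2}S).
\]
By~\eqref{eq:gram} and $\int\ell_K\ell_{K'}\le\sqrt{|K||K'|}$, the second sum is at most
\[
\kappa^2\sum_{u,v}\int\Bigl(\sum_{K\ni u,v}x_K\ell_K(s)|K|^{-1/2}\Bigr)^2ds\le\kappa^2Y\le\eta S .
\]
Given the candidates, the mean of $I_vg_u$ is $\rho_u\rho_v$ times the number of types with $u,v\in V_\tau$ and $|V_\tau|\le b$. By Jensen's inequality, $\E\rho_u\rho_v\ge2^{-4r}$. The Mecke formula therefore shows that $\E[I_vg_u]$ is at least a constant times the probability, given $v$, that $u\in L_1\cap\dots\cap L_r$ and $N_r\le b$. With~\eqref{eq:grad}, the first sum is
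\[
\Omega\Bigl(\kappa b^{-1/2}S\;\E^*\bigl[N_{r+1}|L_{r+1}|^{-1/2};\,N_r\le b\bigr]\Bigr).
\]
If~\eqref{eq:small} fails, this is $\Omega(\eta S\sqrt{\log c})$, and the lemma follows from~\eqref{eq:base}.
\end{proof}

Our first eleven procedures are those of Lemma~\ref{lem:large} with $r=1,\dots,11$ and $b=b_r:=c^{2^{1-r}+0.001}$. We may assume that~\eqref{eq:small} holds for all of them. Then $\E^*[N_{r+1};N_r\le b_r]=\tO(\sqrt{b_r})=o(b_{r+1})$. By Markov's inequality and induction, $N_r\le b_r$ for all $r\le11$ with probability $1-o(1)$.

Since $N_{12}\ge1$, the case $r=11$ of~\eqref{eq:small} also gives $|L_{12}|\ge c^{0.995}$ with probability $1-o(1)$. Given $v$, the mean of $|L_{12}|$ is at most $4w_v$, so $|L_{12}|\le w_v\log c$ with probability $1-o(1)$. From now on, put
\[
r=33,\qquad b=b_2=c^{0.501},\qquad\Delta=c^{0.002},\qquad M=c^{0.45}.
\]
We have shown that
\begin{gather}
N_2\le b,\quad N_{11}\le\Delta\quad\text{and}\quad w_v\ge c^{0.99}\quad\text{with probability }1-o(1),\label{eq:typ1}\\
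\E^*[N_3;\,N_2\le b]\le c^{0.26}.\label{eq:typ2}
\end{gather}

\subsection{Orthogonal biases}

We now describe the last procedure. Sample \emph{late candidates} from a Poisson process with intensity $Mx_K\,dt$ on $[r,\log c]$. Candidate $j$ has clique $K_j$ and label $\mu_j$. Keeping each candidate with probability $1/M$ would give the baseline. We will instead keep $j$ with probability essentially $(1+z_j)/M$, where $z_j$ is a polynomial in the signs.

Call a type \emph{thin} if it equals $P(v)$ for some $v$, and any $11$ of its members have at most $\Delta$ common vertices. Let $A_j$ be the set of all $v\in K_j$ such that $w_v\ge c^{0.99}$, the set $P(v)$ is a thin type, and $|K_j\cap L|\le b$ for all $L\in P(v)$. Put
\[
\T_j^0=\{P(v):v\in A_j\},\qquad\beta_j=\sum_{i\ne j}|\T_i^0\cap\T_j^0|^2 .
\]
Let $W$ be the $V\times V$ matrix with $W_{uv}=1$ if $P(u)=P(v)$ is a thin type, and $W_{uv}=0$ otherwise. It consists of all-ones blocks of size at most $\Delta$, so $0\preceq W\preceq\Delta I$. Moreover, $|\T_i^0\cap\T_j^0|\le\one_{K_i}^\top W\one_{K_j}$. Viewing $y=\sum_Kx_K\one_K\one_K^\top$ as a matrix, the Mecke formula gives
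\begin{equation}\label{eq:beta}
\E\sum_j\beta_j\le(M\log c)^2\,\E\operatorname{tr}(WyWy)\le(M\Delta\log c)^2Y=\tO(c^{-0.046}MS).
\end{equation}

Call $j$ \emph{crowded} if $\beta_j>c^{1.96}$. To define $\T_j$, start with $\T_j^0$, or with the empty family if $j$ is crowded. Then add \emph{dummy types} until there are exactly $m:=2c$ members. A dummy type consists of $r$ new symbols, one of each color, which are used nowhere else and carry their own independent signs. Put $\T=\bigcup_j\T_j$, and refer to early candidates as symbols too. Distinct thin types come from distinct vertices, so the following hold.
\begin{itemize}
\item[(a)] Each symbol lies in at most $c$ members of $\T$, and any $11$ symbols lie together in at most $\Delta$ members of $\T$.
\item[(b)] Each symbol lies in at most $b$ members of each $\T_j$.
\item[(c)] For every $j$, we have $\sum_{i\ne j}|\T_i\cap\T_j|^2\le\min(\beta_j,c^{1.96})$.
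\end{itemize}

Let $B$ be the matrix whose $j$th row $B_j$ is the incidence vector of $\T_j$, and write $BB^\top=m(I+H)$. Every row has at least $c$ dummy types, so $I+H\succeq I/2$. The matrix $F:=(I+H)^{-1/2}B$ satisfies $FF^\top=mI$, and
\[
(F-B)(F-B)^\top=m\bigl((I+H)^{1/2}-I\bigr)^2\preceq mH^2 .
\]
By (c), its rows satisfy
\begin{equation}\label{eq:close}
\|F_j-B_j\|^2\le\min(\beta_j,c^{1.96})/m .
\end{equation}

Let $Q=\lfloor\varepsilon_1\log c\rfloor$. By~\eqref{eq:hyper}, we can choose the constant $\varepsilon_1>0$ so that
\begin{equation}\label{eq:hyper2}
\|p\|_{10^4}\le c^{0.001}\|p\|\qquad\text{whenever }\deg p\le rQ .
\end{equation}
Let $\sigma=\varepsilon_2\log c$, where the constant $\varepsilon_2\in(0,0.001]$ is so small that
\begin{equation}\label{eq:tail}
\sum_{q>Q}\frac{(2\sigma)^q}{q!}\le\sum_{q>Q}\Bigl(\frac{2e\varepsilon_2}{\varepsilon_1}\Bigr)^q\le c^{-20}.
\end{equation}
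Put $a=\sqrt{\sigma/m}$, so that $a=\Theta(\eta)$.

A subfamily $\mathcal U\subseteq\T_j$ with $2\le|\mathcal U|\le Q$ is \emph{private} if its members are pairwise disjoint, it is contained in no $\T_i$ with $i\ne j$, and its union contains no member of $\T\setminus\mathcal U$. Define
\[
f_j=a\sum_{\tau\in\T}F_{j\tau}\chi_\tau,\qquad h_j=\sum_{\mathcal U\subseteq\T_j\text{ private}}a^{|\mathcal U|}\chi_{\bigcup\mathcal U},\qquad z_j=\frac{f_j+h_j}2 .
\]
The union of a private family determines both the family and $j$. So the $h_j$ have no monomials in common, and none of their monomials has degree $r$. The rows of $F$ are orthogonal. Hence, for fixed candidates, the $z_j$ have mean zero and are \emph{pairwise orthogonal}, and $\|z_j\|^2\le e^\sigma\le c^{0.001}$. The next lemma shows that they can be used as biases.

\begin{lem}\label{lem:range}
For fixed candidates and every $j$, we have $-1\le z_j\le c^{0.01}$ with probability $1-O(c^{-20})$.
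\end{lem}

\begin{proof}
The upper bound follows from~\eqref{eq:hyper2} and Markov's inequality. For the lower bound, we compare $1+f_j+h_j$ with a product that is almost always nonnegative. For a symbol $L$ of color $1$, let $\theta_L=\sum_{\tau\in\T_j:L\in\tau}\chi_{\tau\setminus\{L\}}$. Put
\[
\Theta=\sum_L\theta_L^2,\qquad\Pi=\prod_L(1+a\xi_L\theta_L)=\sum_{q\ge0}a^q\Pi_q .
\]
Here $\Pi_q$ is the sum of $\prod_{\tau\in\mathcal U}\chi_\tau$ over the $q$-element families $\mathcal U\subseteq\T_j$ with distinct symbols of color $1$. Given the signs of all other colors, the $\Pi_q$ are orthogonal, and the mean of $\Pi_q^2$ is at most $\Theta^q/q!$.

We have $\E\Theta=m$. The variance of $\Theta$ counts the quadruples in $\T_j$ with $\chi_{\tau_1}\chi_{\tau_2}\chi_{\tau_3}\chi_{\tau_4}=1$, where $\tau_1\ne\tau_2$ share their symbol of color $1$, and so do $\tau_3\ne\tau_4$. Any three of these types determine the fourth. As $r=33$, the type $\tau_1$ shares at least $11$ symbols with one of the others, and by (a) there are $O(m\Delta)$ choices for this pair. If the pair is $\tau_1,\tau_2$, then $\tau_3$ meets $\tau_1\triangle\tau_2$. Otherwise, we use that $\tau_2$ meets $\tau_1$. In both cases, (b) leaves $O(b)$ choices for a third type. Thus
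\[
\|\Theta-m\|=O(\sqrt{m\Delta b})\le c^{-0.24}m .
\]
Also $\|a\theta_L\|^2\le a^2b\le c^{-0.49}$, and at most $m$ of the $\theta_L$ are nonzero polynomials. All these polynomials have bounded degree. So~\eqref{eq:hyper} shows that, with probability $1-O(c^{-20})$, we have $\Theta\le2m$ and $|a\theta_L|\le1$ for all $L$. In this case $\Pi\ge0$. By~\eqref{eq:tail} and Chebyshev's inequality, we also have $|\sum_{q>Q}a^q\Pi_q|\le1/2$ with probability $1-O(c^{-20})$. Moreover, \eqref{eq:hyper} gives
\begin{equation}\label{eq:Piq}
\|\Pi_q\|^2\le\frac{\E\Theta^q}{q!}\le(1+q^rc^{-0.24})^q\frac{m^q}{q!}\le(1+c^{-0.2})\frac{m^q}{q!}\qquad(2\le q\le Q).
\end{equation}

Next we count private families. Choose $\tau_1,\dots,\tau_q\in\T_j$ independently and uniformly, where $2\le q\le Q$. By (b), two of them meet with probability $O(q^2b/m)$. By (c), the probability that $\tau_1$ and $\tau_2$ lie together in another $\T_i$ is at most $c^{-0.04}$. Suppose that some other $\tau\in\T$ is contained in their union. There are two cases.
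\begin{itemize}
\item The type $\tau$ shares at least $11$ symbols with one of the chosen types, and meets a second one. By (a) and (b), such a $\tau$ exists with probability $O(q^2\Delta b/m)$.
\item The type $\tau$ meets at least four of the chosen types. By (a) and (b), such a $\tau$ exists with probability $O(q^4c(b/m)^3)$.
\end{itemize}
Hence there are at least $(1-2c^{-0.04})m^q/q!$ private families of size $q$. Their monomials are distinct and have coefficient $1$ in $\Pi_q$. By~\eqref{eq:Piq}, the rest of $\Pi_q$ has squared norm at most $3c^{-0.04}m^q/q!$.

Together with~\eqref{eq:close}, this shows that $p:=\sum_{q\le Q}a^q\Pi_q-1-f_j-h_j$ satisfies
\[
\|p\|^2\le\sigma c^{-0.04}+3c^{-0.04}e^\sigma\le c^{-0.03}.
\]
By~\eqref{eq:hyper2}, $|p|\le1/2$ with probability $1-O(c^{-20})$. When all these events occur, $2z_j=\Pi-1-p-\sum_{q>Q}a^q\Pi_q\ge-2$.
\end{proof}

Let $\bar z_j$ be the point of $[-1,c^{0.01}]$ nearest to $z_j$. Given the signs, \emph{the last procedure keeps each late candidate $j$ independently with probability $(1+\bar z_j)/M$}. Listing the private families takes expected time $c^{O(\log c)}n^{O(1)}$.

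\subsection{The expected score}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
By~\eqref{eq:base}, it suffices to show that the last procedure raises $\E\Phi$ above its baseline value by $\Omega(\eta S)$. We write $\E_\xi$ for expectation over the signs, with the candidates fixed.

For a vertex $v$ and $s>0$, let $J=J(v,s)$ be the set of late candidates with $v\in K_j$ and $\mu_j\ge s$, and put $\nu=|J|/M$. We have $\int\nu\,ds=\sum_{j:v\in K_j}\mu_j/M$, and the number of late candidates containing $v$ is Poisson with mean at most $M\log c$. So the Mecke formula gives
\begin{equation}\label{eq:nu}
\E\sum_v\int\nu\,\bigl(1+\nu^2+|P(v)|\bigr)\,ds=\tO(S).
\end{equation}

Put $\zeta_j=z_j/(M-1)$, and let $e_1,e_2$ be the first two elementary symmetric polynomials in $(\zeta_j)_{j\in J}$. Suppose first that $z_j=\bar z_j$ for all $j\in J$. Then no member of $J$ is kept with probability $\phi(1)$, where
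\[
\phi(t)=(1-1/M)^{|J|}\prod_{j\in J}(1-t\zeta_j).
\]
For $t\in[0,1]$ we have $0\le\phi(t)\le1$, and $\phi'''(t)$ is $-6\phi(t)$ times the third elementary symmetric polynomial in the numbers $\zeta_j/(1-t\zeta_j)$. By Newton's identities, $|\phi'''(t)|=O(|e_1|^3+\psi^{3/2}+\psi^3)$, where $\psi=\sum_{j\in J}\zeta_j^2=O(\nu c^{-0.43})$. By orthogonality and~\eqref{eq:hyper2}, $\|e_1\|_4=O(\sqrt\nu\,c^{-0.22})$ and $\|e_2\|=O(\nu)$. By Lemma~\ref{lem:range}, the event that some $z_j\ne\bar z_j$ has probability $O(|J|c^{-20})$. Using Cauchy--Schwarz on this event and Taylor's theorem off it, we get
\[
\E_\xi\Bigl|\prod_{j\in J}\Bigl(1-\frac{1+\bar z_j}M\Bigr)-\Bigl(1-\frac1M\Bigr)^{|J|}(1-e_1+e_2)\Bigr|=O\bigl(c^{-0.64}(\nu+\nu^3)\bigr).
\]
Also $|\E_\xi\bar z_j|\le c^{-9}$, so the mean of the last sum in~\eqref{eq:late} changes by $O(c^{-9}S)$. By~\eqref{eq:nu}, the gain over the baseline is at least $2\E G_1-2\E G_2-o(\eta S)$, where
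\[
G_1=\sum_v\int(1-1/M)^{|J|}\,\E_\xi[I_ve_1]\,ds,\qquad G_2=\sum_v\int\bigl|\E_\xi[I_ve_2]\bigr|\,ds .
\]

\medskip\noindent\emph{The linear term.}
For $v\in K_j$, put $\gamma_{jv}=\int_0^{\mu_j}(1-1/M)^{|J(v,s)|-1}ds\le|K_j|$. Let $\Gamma_{j\tau}=\sum_{v\in K_j\cap V_\tau}\gamma_{jv}\rho_v$ for thin $\tau\in\T$, and $\Gamma_{j\tau}=0$ for dummy types. All coefficients of $I_v$ and $h_j$ are nonnegative, so $\E_\xi[I_vh_j]\ge0$. Hence
\[
G_1=\frac1M\sum_j\sum_{v\in K_j}\gamma_{jv}\,\E_\xi[I_vz_j]\ge\frac a{2M}\langle F,\Gamma\rangle .
\]
We first replace $F$ by $B$. We have
\[
\langle B,\Gamma\rangle\ge2^{-r}\sum_{j\text{ not crowded}}\ \sum_{v\in A_j}\gamma_{jv}.
\]
The set $P(v)$ is a type with probability $(2e^{-2})^r$, and in that case its members are independent random cliques through $v$. Whether $v\in A_j$ does not depend on the other late candidates. A Poisson variable $Z$ with mean $M\lambda$ satisfies $\E(1-1/M)^Z=e^{-\lambda}$. So the Mecke formula, \eqref{eq:grad} and a union bound using~\eqref{eq:typ1} give
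\[
\E\sum_j\sum_{v\in A_j}\gamma_{jv}=\Omega(MS).
\]
A crowded $j$ contributes at most $c^2\le c^{0.04}\beta_j$ to this sum. By~\eqref{eq:beta}, the crowded candidates contribute $o(MS)$ in expectation. Thus $\E\langle B,\Gamma\rangle=\Omega(MS)$.

As in~\eqref{eq:gram}, $\|\Gamma\|_\fr^2\le\Delta\sum_j\sum_{v\in K_j}\gamma_{jv}^2\le\Delta c\sum_j|K_j|^2$, which has mean $\tO(c^{1.002}MS)$. By~\eqref{eq:beta} and~\eqref{eq:close}, $\|F-B\|_\fr^2$ has mean $\tO(c^{-1.046}MS)$. So $\E|\langle F-B,\Gamma\rangle|=o(MS)$, and
\[
\E G_1=\Omega(aS)=\Omega(\eta S).
\]

\medskip\noindent\emph{The quadratic term.}
By orthogonality, $\E_\xi e_2=0$, so only the covariance of $e_2$ with $I_v$ remains. For a polynomial $p$, let $p^v$ be the sum of its terms that involve a sign from $P(v)$. As $p-p^v$ is independent of $I_v$,
\[
|\operatorname{Cov}_\xi(I_v,p^2)|\le\E_\xi\bigl|p^2-(p-p^v)^2\bigr|\le2\|p\|\,\|p^v\| .
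\]
Apply this to each square in $2(M-1)^2e_2=(\sum_{j\in J}z_j)^2-\sum_{j\in J}z_j^2$. We obtain
\begin{equation}\label{eq:second}
|\E_\xi[I_ve_2]|=O\bigl(c^{0.001}M^{-2}\sqrt{|J|\Lambda}\bigr),\quad\text{where }\Lambda=\Bigl\|\sum_{j\in J}z_j^v\Bigr\|^2+\sum_{j\in J}\|z_j^v\|^2 .
\end{equation}
We claim that
\begin{equation}\label{eq:Lambda}
\E\sum_v\int\Lambda\,ds\le c^{-0.15}MS .
\end{equation}
The $h_j^v$ are orthogonal to each other and to all $f_i^v$. By (b), $\|h_j^v\|^2\le|P(v)|a^2be^\sigma\le|P(v)|c^{-0.49}$. By~\eqref{eq:nu}, they contribute $\tO(c^{-0.49}MS)$ to~\eqref{eq:Lambda}.

For an early candidate $L$, let $F^L$ and $B^L$ consist of the columns of $F$ and $B$ whose types contain $L$, and put $R^L=F^L(F^L)^\top$. The $f_j^v$ contribute at most $2a^2\sum_{L\in P(v)}\sum_{i,j\in J}|R^L_{ij}|$ to $\Lambda$. Since $J$ is empty for $s>c$, their contribution to $\sum_v\int\Lambda\,ds$ is at most
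\begin{equation}\label{eq:triple}
\sigma\sum_{L,i,j}|K_i\cap K_j\cap L|\,|R^L_{ij}| .
\end{equation}
Summing over pairs of vertices gives
\[
\E\sum_{L,i,j}|K_i\cap K_j\cap L|^2=\tO\Bigl(\sum_{u,v}y_{uv}(My_{uv}+M^2y_{uv}^2)\Bigr)=\tO(M^2Y)=\tO(c^{-0.5}M^2S).
\]
Let $A^L$ be the matrix with rows $\one_{A_j\cap L}$. Entrywise, $0\le B^L(B^L)^\top\le A^LW(A^L)^\top$. Since $I+H\succeq I/2$ and $0\preceq W\preceq\Delta I$,
\[
\|R^L\|_\fr\le2\|B^L(B^L)^\top\|_\fr\le2\Delta\|A^L(A^L)^\top\|_\fr .
\]
If $v\in A_i\cap A_j\cap L$, then $w_v\ge c^{0.99}$ and $|K_j\cap L|\le b$. We sum $|K_i\cap K_j\cap L|$ over these vertices $v$, treating $i\ne j$ and $i=j$ separately. The Mecke formula and~\eqref{eq:typ2} give
\[
\E\sum_{L,i,j}|A_i\cap A_j\cap L|^2=\tO\bigl(c^{-0.99}S\,(M^2c^{0.26}+Mb)\bigr)=\tO(c^{-0.73}M^2S).
\]
By Cauchy--Schwarz, \eqref{eq:triple} has mean $\tO(\Delta c^{-0.615}M^2S)=\tO(c^{-0.163}MS)$. This proves~\eqref{eq:Lambda}.

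Finally, \eqref{eq:nu}, \eqref{eq:second}, \eqref{eq:Lambda} and Cauchy--Schwarz yield
\[
\E G_2=\tO\bigl(c^{0.001}M^{-1}c^{-0.075}S\bigr)=\tO(c^{-0.524}S)=o(\eta S).
\]
So the gain over the baseline is $\Omega(\eta S)$, as required.
\end{proof}

\end{document}
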